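\documentclass[12pt]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ES}{\mathsf{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
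\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mm}{/\!/}

\begin{document}
\title{Complexes of Abelian Sheaves of Any Length\\ and Picard $n$-Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\le\infty$ we define strictly commutative Picard $n$-stacks in terms of the symmetry of the group law, and we prove that they are equivalent to complexes of abelian sheaves in degrees $[-n,0]$. This extends theorems of Deligne ($n=1$) and Tatar ($n=2$). We show that strict commutativity amounts to $n$ constraints, one in each dimension from $2$ to $n+1$, and that no system of constraints can omit any of these dimensions. The version of our definition that uses only the functor $X\mapsto X+X$ gives the equivalence exactly for $n\le 2182$. It fails beyond that because $1093$ is a Wieferich prime.
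\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\ES$ be a site and let $\rmD^{[-n,0]}(\ES)$ be the derived category of complexes of abelian sheaves on $\ES$ with cohomology in degrees $[-n,0]$. For two values of $n$ it has a well-known geometric description.

\begin{theorem*}[{\cite[Proposition 1.4.15]{Deligne}, \cite[Corollary 6.5]{Tatar}}]
For $n=1,2$, the category $\rmD^{[-n,0]}(\ES)$ is equivalent to the category of Picard $n$-stacks and equivalence classes of additive functors.
\end{theorem*}

Tatar deduces the case $n=2$ from a statement that includes the higher morphisms \cite[Theorem 6.4]{Tatar}. For $n=1$, see \cite{AN}. In these results a Picard $n$-stack is a symmetric gr-$n$-stack with a strictness structure. Write the group law additively and let $c_{X,Y}$ be the symmetry. Deligne requires $c_{X,X}=\id$. Tatar, following Breen \cite{Breen}, requires an additive 2-morphism $S_X:\id\Rightarrow c_{X,X}$ such that
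\begin{equation}\label{eq:breen}
S_X*S_X=S_{X,X},
\end{equation}
where $S_{X,Y}:\id\Rightarrow c_{Y,X}c_{X,Y}$ belongs to the symmetric structure.

Our purpose is to continue this list of axioms in all dimensions. It is known that complexes are the same as sheaves of modules over the Eilenberg--Mac Lane ring spectrum $\Z$ \cite[Theorem 2.1.2.2]{SAG}, and one can take this as a definition of strictness. But it does not say what has to be imposed on the symmetry, or how much. We know of no earlier answer for $n\ge3$.

Let $N\geq 1$ be an integer. For a set $T$ with $k$ elements, the $k$-th iterate of $X\mapsto NX$ is the sum of copies of $X$ indexed by $\{1,\dots,N\}^T$. Permutations of $T$ act on it through the symmetry. A \emph{Picard structure of base $N$} is a coherent trivialization of the resulting monodromy as $T$ moves through the finite subsets of $\mathbb R^3$ (Definition \ref{def:base}). A \emph{Picard $n$-stack} is a symmetric gr-$n$-stack with a Picard structure of base $p$ on its localization at $p$, for each prime $p$. Let $\Pic_n^N(\ES)$ and $\Pic_n(\ES)$ be the resulting $\infty$-categories. Let $\rmT^{[-n,0]}(\ES)$ be the $\infty$-category of complexes in degrees $[-n,0]$ with the quasi-isomorphisms inverted.

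\begin{introthm}\label{thm:A}
For every site $\ES$ and every $0\le n\le\infty$, the functor
\[\wp:\rmT^{[-n,0]}(\ES)\longrightarrow\Pic_n(\ES)\]
that takes a complex to its associated stack is an equivalence of $\infty$-categories.
\end{introthm}

For finite $n$ a single base suffices, and we determine which bases work. Let $w(N)$ be the least prime $p$ with $N^p\equiv N\pmod{p^2}$, or $\infty$ if there is none.

\begin{introthm}\label{thm:B}
Suppose that the topos of $\ES$ is not the empty topos. Then
\[\wp^N:\rmT^{[-n,0]}(\ES)\longrightarrow\Pic^N_n(\ES)\]
is an equivalence if and only if $n\le 2w(N)-4$. For larger $n$ it is not essentially surjective.
\end{introthm}

For instance, the product of the primes $p\le (n+3)/2$ is a base that works in dimension $n$. The axioms of Deligne and Breen belong to the base $2$. Since $w(2)=1093$ \cite{Meissner}, this base works exactly for $n\le2182$.

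These definitions contain infinitely many coherence data, but almost all of them are redundant. By an additive constraint of dimension $j$ we mean a $j$-morphism with prescribed boundary, natural and additive in $X$. On an $n$-stack, a constraint of dimension $n+1$ is an equation. Precise definitions are in Section \ref{sec:constraints}.

\begin{introthm}\label{thm:C}
\begin{enumerate}
\item There are additive constraints $C_1,C_2,\dots$, with $C_j$ of dimension $j+1$, such that for all $\ES$ and $n\le\infty$ the $\infty$-category $\rmT^{[-n,0]}(\ES)$ is equivalent to that of symmetric gr-$n$-stacks equipped with the $C_j$ for $j\le n$. The constraint $C_j$ trivializes a generator of a cyclic group, which has order $k$ if $j=2k-3$ and is infinite if $j$ is even. The first two constraints are $S_X$ and \eqref{eq:breen}.
\item Every system of constraints that describes $\rmT^{[-n,0]}$, whether additive or not and in any number of variables, has a constraint in each dimension $j$ with $2\le j\le n+1$.
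\end{enumerate}
\end{introthm}

The proofs build on the Hopkins--Mahowald theorem, which presents $\Fp$ as an $\E_2$-Thom spectrum over $\Omega^2S^3$. Its analogue for $\Z$, assembled one prime at a time, is in \cite{ACB}; see also \cite{Blumberg} and the Galois-theoretic reading in \cite{BM}. The idea of working over $\Sph[z]$ with $z$ sent to a uniformizer is developed in \cite{KN,Mao}. After $p$-completion, the case $N=p$ of our Proposition \ref{prop:ring} is essentially Mao's theorem on discrete valuation rings for $\Z_p$. The last step of our proof of that proposition is the standard argument with Steinberger's formulas. What we add is the interpretation of these rings as strictness structures and the exact criterion for an arbitrary base. Wieferich primes appear in a different but related problem, about Mac Lane cohomology, in Efimov's work \cite{Efimov}. The count in Theorem \ref{thm:C} comes from applying the method of minimal cell structures to B\"okstedt's groups $\mathrm{THH}_{2k-1}(\Z)=\Z/k$ \cite{Bokstedt}.

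\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the language and states the topological results that we use. In Section \ref{sec:picard} we define Picard structures and show that those of base $N$ are the module structures over a ring spectrum $R_N$. In Section \ref{sec:ring} we compare $R_N$ with $\Z$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:equivalence}, and Theorem \ref{thm:C} in Section \ref{sec:constraints}.

\section{Preliminaries}\label{sec:prelim}

We use the language of \cite{HA}. A \emph{ring} is an $\E_1$-ring spectrum, $\Sph$ is the sphere spectrum, and ordinary rings are identified with their Eilenberg--Mac Lane spectra. Tensor products are derived, and $\Map(A,B)$ denotes the space of ring maps when $A$ and $B$ are rings. We write $B/A$ for the cofiber of a map $A\to B$. A spectrum is \emph{$m$-connective} if its homotopy vanishes in degrees $<m$. For a monoid $H$ in spaces, $\Sph[H]$ is its monoid ring and $BH$ is the $\infty$-category with one object and endomorphisms $H$.

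\subsection{Symmetric $n$-Stacks}
A symmetric gr-$n$-stack, or \emph{symmetric $n$-stack} for short, is a hypercomplete sheaf of $n$-truncated grouplike $\E_\infty$-spaces on $\ES$. Equivalently, it is a hypercomplete sheaf of spectra whose homotopy sheaves lie in degrees $[0,n]$ \cite[\S5.2.6]{HA}. These form a presentable additive $\infty$-category $\Sym_n(\ES)$. It is therefore a module over the $\infty$-category $\Sp^{\mathrm{cn}}$ of connective spectra \cite{GGN}. For $n\le 2$ this is the usual homotopical model of the classical notion; see \cite{GJO} for $n=2$. We use that dictionary only to compare our axioms with the classical ones.

For a connective ring $A$, let $\LMod_A(\Sym_n(\ES))$ be the $\infty$-category of left $A$-modules. We will use the following criterion. A functor between two $\infty$-categories over $\Sym_n(\ES)$ is an equivalence if, for $K=\Delta^0,\Delta^1$ and every $P:K\to\Sym_n(\ES)$, it induces an equivalence between the spaces of lifts of $P$. The space of lifts to $\LMod_A(\Sym_n(\ES))$ is $\Map(A,\End(P))$ \cite[\S4.7.1]{HA}. Here $\End(P)$ is the endomorphism ring of $P$ in the stable $\infty$-category of $K$-diagrams of sheaves of spectra.

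\begin{lemma}\label{lem:trunc}
If a map $A\to B$ of connective rings is an isomorphism on $\pi_i$ for $i\le n$, then $\LMod_B(\Sym_n(\ES))\to\LMod_A(\Sym_n(\ES))$ is an equivalence.
\end{lemma}
\begin{proof}
Since $P$ is connective and $n$-truncated, $\pi_i\End(P)=0$ for $i>n$. Hence $\Map(A,\End(P))$ depends only on $\tau_{\le n}A$.
\end{proof}

\subsection{Complexes of Abelian Sheaves}
Let $\rmT^{[-n,0]}(\ES)$ be the $\infty$-categorical localization, at the quasi-isomorphisms, of the category of complexes of abelian sheaves concentrated in degrees $[-n,0]$. The truncation functors are adjoint to the inclusions and preserve quasi-isomorphisms. So this is a full subcategory of the derived $\infty$-category, with homotopy category $\rmD^{[-n,0]}(\ES)$. By \cite[Theorem 2.1.2.2]{SAG}, the derived $\infty$-category is that of hypercomplete sheaves of $\Z$-module spectra. Thus
\begin{equation}\label{eq:lurie}
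\rmT^{[-n,0]}(\ES)\simeq\LMod_\Z(\Sym_n(\ES)).
\end{equation}

\begin{remark}
This localization takes the place of the tricategory of fractions in \cite{Tatar}. Some adjustment of that definition is needed. Its 2-morphisms of fractions are isomorphisms of complexes, so non-isomorphic acyclic complexes give non-isomorphic automorphisms of the fraction $0\leftarrow0\to0$. The zero functor of the zero 2-stack has no non-trivial automorphisms.
\end{remark}

\subsection{Configuration Spaces and the Sphere Spectrum}\label{subsec:facts}
Let $M=\coprod_{k\ge0}M_k$ be the free $\E_3$-monoid on one point $x$. The space $M_k$ has the homotopy type of the space of $k$-element subsets of $\mathbb R^3$, which is a connected finite complex up to homotopy. Let $p$ be a prime. We use four classical facts.

\begin{enumerate}
\item[(F1)] The group $\pi_i\Sph_{(p)}$ vanishes for $0<i<2p-3$. For $i=2p-3$ it is cyclic of order $p$, generated by a class $\alpha_1$ (which is $\eta$ if $p=2$). The transfer $\Sigma^\infty B(\Z/p)\to\Sph$ maps onto this group \cite{KP}. The spectrum $\Sigma^\infty B\Sigma_p$ is $p$-locally $(2p-3)$-connective, with bottom homotopy group $\Z/p$.

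\item[(F2)] We have $H_i(M;\Fp)=0$ for $0<i<2p-3$. The $\Fp[x]$-module $H_{2p-3}(M;\Fp)$ is free on one class, namely $\beta Q^1x$ for odd $p$ and $Q^1x$ for $p=2$. This class comes from $M_p$ and has non-zero image in $H_{2p-3}(B\Sigma_p;\Fp)$ \cite[\S3]{Cohen}.

\item[(F3)] The classifying space $|BM|$ is $\Omega^2S^3$ as an $\E_2$-space \cite{Segal}. Let $G$ be its universal cover, so that $\Omega^2S^3\simeq S^1\times G$. The integral homology of $G$ is finitely generated in each degree. Its first non-zero reduced $p$-local homology group is $H_{2p-2}(G;\Z_{(p)})=\Z/p$. Moreover $H_*(G;\Fp)$ has the same Poincar\'e series as $\pi_*(\Fp\otimes\Z)$ \cite[\S3]{Cohen}.

\item[(F4)] The algebra $\pi_*(\Fp\otimes\Z)$ is one-dimensional in degrees $2p-2$ and $2p-1$. It is generated from degree $2p-1$ by products, the Bockstein $\beta$, and the Dyer--Lashof operation that exists on $\E_2$-algebras. Indeed, for odd $p$ it is generated by classes $\bar\tau_i$ and $\beta\bar\tau_i$ for $i\ge1$, with $|\bar\tau_i|=2p^i-1$ and $Q^{p^i}\bar\tau_i=\bar\tau_{i+1}$. For $p=2$ it is $\mathbb F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots]$, with $|\zeta_i|=2^i-1$, $\beta\zeta_2=\zeta_1^2$ and $Q^{2^i}\zeta_i=\zeta_{i+1}$ \cite[Theorems III.2.2 and III.2.3]{BMMS}.
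\end{enumerate}

\section{Picard $n$-Stacks}\label{sec:picard}

\subsection{Picard Structures of Base $N$}
Let $\Fin$ be the groupoid of finite sets. For a finite set $E$ and a symmetric $n$-stack $P$, let $E\cdot(-)$ be the endofunctor of $P$ that adds copies of an object indexed by $E$. Bijections of $E$ act by the symmetry. These endofunctors commute coherently with all additive functors. Formally, the map of $\E_\infty$-monoids $(\Fin,\times)\to(\Omega^\infty\Sph,\times)$ gives a symmetric monoidal functor $B(\Fin,\times)\to\Sp^{\mathrm{cn}}$, and hence an action of $B(\Fin,\times)$ on $\Sym_n(\ES)$.

Fix $N\ge1$. Forgetting the embedding in $\mathbb R^3$ gives a map $M\to(\Fin,\sqcup)$. From it we get two maps of $\E_3$-monoids
\begin{equation}\label{eq:twomaps}
M\to(\N,+),\quad T\mapsto|T|,\qquad\qquad M\to(\Fin,\times),\quad T\mapsto\{1,\dots,N\}^T.
\end{equation}
Through them the monoidal $\infty$-category $BM$ acts on $B\N$ and on $\Sym_n(\ES)$.

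\begin{definition}\label{def:base}
A \emph{Picard $n$-stack of base $N$} is a $BM$-equivariant functor $B\N\to\Sym_n(\ES)$. These form the $\infty$-category
\[\Pic_n^N(\ES)=\Fun_{BM}(B\N,\Sym_n(\ES)).\]
The value at the unique object is the underlying symmetric $n$-stack.
\end{definition}

A functor $B\N\to\Sym_n(\ES)$ is a symmetric $n$-stack with an additive endofunctor $f$. The equivariance consists of equivalences
\[\{1,\dots,N\}^T\cdot X\simeq f^{|T|}(X),\]
continuous in $T\subset\mathbb R^3$, together with their coherence data. When $T$ is a point, this identifies $f$ with $X\mapsto NX$. When $N=2$, the loop that exchanges two points acts on $\{1,2\}^T$ by a single transposition and acts trivially on $f^2$. This produces the 2-morphism $S_X$.

For a prime $p$ let $P_{(p)}=\Sph_{(p)}\otimes P$. It is the symmetric $n$-stack obtained from $P$ by inverting the functors $X\mapsto\ell X$ for the primes $\ell\ne p$.

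\begin{definition}\label{def:picard}
A \emph{Picard $n$-stack} is a symmetric $n$-stack $P$ with a Picard structure of base $p$ on $P_{(p)}$ for every prime $p$. That is,
\[\Pic_n(\ES)=\Sym_n(\ES)\times_{\prod_p\Sym_n(\ES)}\prod_p\Pic_n^p(\ES).\]
\end{definition}

\subsection{The Picard $n$-Stack Associated to a Complex}
Put $F=\Sph[M]$, the free $\E_3$-ring on $x$, and $\Lambda=\Sph[\N]=\Sph[z]$. The maps \eqref{eq:twomaps} give maps of $\E_3$-rings $F\to\Lambda$ and $F\to\Sph$, with $x\mapsto z$ and $x\mapsto N$. Define
\[R_N=\Sph\otimes_F\Lambda.\]
This is a connective $\E_2$-ring with $\pi_0R_N=\Z[z]/(z-N)=\Z$.

\begin{proposition}\label{prop:modules}
There is an equivalence $\Pic_n^N(\ES)\simeq\LMod_{R_N}(\Sym_n(\ES))$ over $\Sym_n(\ES)$.
\end{proposition}
\begin{proof}
Write $\mathcal C=\Sym_n(\ES)$, and write $\RMod_A$ for connective right $A$-modules. The free presentable $\Sp^{\mathrm{cn}}$-module on a small $\infty$-category $K$ is $\Fun(K^{\mathrm{op}},\Sp^{\mathrm{cn}})$. This construction is symmetric monoidal and takes $BH$ to $\RMod_{\Sph[H]}$. Therefore
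\[\Fun_{BM}(B\N,\mathcal C)\simeq\Fun^L_{\RMod_F}(\RMod_\Lambda,\mathcal C)\simeq\Fun^L_{\Sp^{\mathrm{cn}}}(\Sp^{\mathrm{cn}}\otimes_{\RMod_F}\RMod_\Lambda,\mathcal C),\]
where $\Fun^L$ denotes colimit-preserving functors. The second equivalence holds because $\RMod_F$ acts on $\mathcal C$ through $F\to\Sph$. The functor $A\mapsto\RMod_A$ is symmetric monoidal and preserves geometric realizations \cite[\S4.8.5]{HA}. So the relative tensor product is $\RMod_{R_N}$. Finally, evaluation at the free module identifies $\Fun^L_{\Sp^{\mathrm{cn}}}(\RMod_{R_N},\mathcal C)$ with $\LMod_{R_N}(\mathcal C)$ \cite[Theorem 4.8.4.1]{HA}.
\end{proof}

By \eqref{eq:lurie}, restriction along the truncation $R_N\to\Z$ defines the functor $\wp^N$ of Theorem \ref{thm:B}. Applying $\wp^p$ to the localization of a complex at each prime $p$ defines the functor $\wp$ of Theorem \ref{thm:A}.

\section{Comparison of $R_N$ and $\Z$}\label{sec:ring}

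The homology of $R_N$ turns out not to depend on $N$, while its homotopy depends on the Fermat quotients
\[q_p(N)=(N^p-N)/p.\]

\begin{lemma}\label{lem:homology}
There is an equivalence of $\E_2$-$\Z$-algebras $\Z\otimes R_N\simeq\Z\otimes\Sph[G]$.
\end{lemma}
\begin{proof}
We have $\Z\otimes R_N=\Z\otimes_{\Z\otimes F}\Z[z]$. The $\E_3$-$\Z$-algebra $\Z\otimes F$ is free on $x$, so the diagram $\Z\leftarrow\Z\otimes F\to\Z[z]$ is determined up to equivalence by the images $N$ and $z$ of $x$. The automorphisms $x\mapsto x+N-1$ of $\Z\otimes F$ and $z\mapsto z+N-1$ of $\Z[z]$ identify it with the diagram for $N=1$. Thus $\Z\otimes R_N\simeq\Z\otimes R_1$.

For $N=1$ the map $F\to\Sph$ is induced by $M\to *$. The class of $z$ in $\pi_0R_1$ is $1$, so $R_1\simeq\Sph\otimes_F\Sph[z^{\pm1}]$. This is the monoid ring of the homotopy orbit space of $M$ acting on the set $\Z$, where $T$ acts by translation by $|T|$. The orbit space maps to $|BM|$ by an $\E_2$-map. That map is a covering with fiber $\Z$, on which $\pi_1|BM|=\Z$ acts freely and transitively. So the orbit space is $G$.
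\end{proof}

\begin{lemma}\label{lem:first}
The group $\pi_i(R_N)_{(p)}$ vanishes for $0<i<2p-3$. The group $\pi_{2p-3}(R_N)_{(p)}$ is generated by the image of $\alpha_1$ and is isomorphic to $\Z/(p,q_p(N))$.
\end{lemma}
\begin{proof}
We localize all spectra at $p$ and put $d=2p-3$. The fiber of $F\to\Lambda$ is the $F$-module $I=\bigoplus_k\Sigma^\infty M_k$, where $\Sigma^\infty M_k$ is the fiber of $\Sigma^\infty_+M_k\to\Sph$. There is a cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sph\otimes_FI\longrightarrow\Sph\longrightarrow R_N.
\end{equation}
By (F2), $I$ is $d$-connective and $\pi_dI=\bigoplus_kH_d(M_k;\Z_{(p)})$. By (F2) and Nakayama's lemma, applied for each $k$, this $\Z_{(p)}[x]$-module is generated by the summand $k=p$. Hence $\Sph\otimes_FI$ is $d$-connective, and its bottom homotopy group $\pi_dI/(x-N)$ is a quotient of $\pi_d\Sigma^\infty M_p$. By \eqref{eq:cofiber} and (F1), the first assertion follows, and $\pi_dR_N$ is the cokernel of the map $\pi_d\Sigma^\infty M_p\to\pi_d\Sph$ induced by $F\to\Sph$.

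That map factors as $\Sigma^\infty M_p\to\Sigma^\infty B\Sigma_p\to\Sph$, where the second arrow is the stable cohomotopy class of the $\Sigma_p$-set $\{1,\dots,N\}^p$. The first arrow is onto on $\pi_d$, by (F1) and (F2). The map $\Sigma^\infty B(\Z/p)\to\Sigma^\infty B\Sigma_p$ is also onto on $\pi_d$, because $\Z/p$ is a Sylow subgroup. So we may compute the image after restricting to $\Z/p$.

As a $\Z/p$-set, $\{1,\dots,N\}^p$ has $N$ fixed points and $q_p(N)$ free orbits. The cohomotopy class is additive in the $\Z/p$-set. On $\Sigma^\infty B(\Z/p)$ a fixed point contributes zero and a free orbit contributes the transfer. By (F1), the image is generated by $q_p(N)\alpha_1$.
\end{proof}

\begin{proposition}\label{prop:ring}
The map $u:R_N\to\Z$ is a $p$-local equivalence if and only if $N^p\not\equiv N\pmod{p^2}$.
\end{proposition}
\begin{proof}
If $p$ divides $q_p(N)$, then $\alpha_1\ne0$ in $\pi_*R_N$ by Lemma \ref{lem:first}.

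Suppose that $p$ does not divide $q_p(N)$. By the same lemma, the cofiber of $u$ is $p$-locally $(2p-1)$-connective. So the map
\[u_*:\pi_*(\Fp\otimes R_N)\longrightarrow\pi_*(\Fp\otimes\Z)\]
is onto in degree $2p-2$. By Lemma \ref{lem:homology} and (F3), the first non-zero $p$-local homology group of $R_N$ in positive degree is $\Z/p$, in degree $2p-2$. Hence the source of $u_*$ is spanned in that degree by a Bockstein $\beta y$. Then $\beta u_*y\ne0$, so $u_*y$ spans the target in degree $2p-1$.

Since $u$ is an $\E_2$-map, the image of $u_*$ is closed under the operations in (F4). Thus $u_*$ is onto. Its source and target have the same Poincar\'e series, by Lemma \ref{lem:homology} and (F3), so it is bijective. Both spectra are connective with degreewise finitely generated homology. Therefore $u$ is a $p$-local equivalence.
\end{proof}

\section{Equivalence of Complexes and Picard $n$-Stacks}\label{sec:equivalence}

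\subsection{A Single Base}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $n\le 2w(N)-4$ and $0<i\le n$. If $N^p\not\equiv N\pmod{p^2}$, then $\pi_i(R_N)_{(p)}=0$ by Proposition \ref{prop:ring}. Otherwise $p\ge w(N)$, so $i<2p-3$ and $\pi_i(R_N)_{(p)}=0$ by Lemma \ref{lem:first}. Thus $\tau_{\le n}R_N\simeq\Z$. By Lemma \ref{lem:trunc} and Proposition \ref{prop:modules}, $\wp^N$ is an equivalence.

Now let $p=w(N)$ be finite and $n\ge 2p-3$. The constant sheaf $P$ with value $\tau_{\le n}R_N$ is a Picard $n$-stack of base $N$. Its homotopy sheaves are constant. By Lemma \ref{lem:first}, and because the topos is not empty, the map $\alpha_1:\pi_0P\to\pi_{2p-3}P$ is non-zero. But $\alpha_1$ acts as zero on every $\Z$-module. So even the underlying symmetric $n$-stack of $P$ does not come from a complex.
\end{proof}

If $N$ is the product of the primes $p\le(n+3)/2$, then $N^p-N\equiv-N\not\equiv0\pmod{p^2}$ for each of them. Hence $n\le2w(N)-4$, as claimed in the Introduction.

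\subsection{Main Theorem}
\begin{lemma}\label{lem:fracture}
For every ring $E$, the map $\Map(\Z,E)\to\prod_\ell\Map(\Z,E^\wedge_\ell)$ is an equivalence. Here $\ell$ runs over the primes.
\end{lemma}
\begin{proof}
The arithmetic square presents $E$ as the pullback of the rings $\prod_\ell E_\ell^\wedge$ and $E_{\mathbb Q}$ over $(\prod_\ell E_\ell^\wedge)_{\mathbb Q}$. The unit $\Sph\to\Z$ is a rational equivalence, so the space of ring maps from $\Z$ to a rational ring is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use the criterion of Section \ref{sec:prelim}. Let $P:K\to\Sym_n(\ES)$, and put $E=\End(P)$ and $E_p=\End(P_{(p)})$. By \eqref{eq:lurie} and Proposition \ref{prop:modules}, the map induced by $\wp$ on the spaces of lifts of $P$ is the composite
\[\Map(\Z,E)\longrightarrow\prod_p\Map(\Z,E_p)\longrightarrow\prod_p\Map(R_p,E_p).\]
We have $p^p\not\equiv p\pmod{p^2}$, so $R_p\to\Z$ is a $p$-local equivalence by Proposition \ref{prop:ring}. Since $E_p$ is $p$-local, the second arrow is an equivalence.

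The ring map $E\to E_p$ is an equivalence modulo $p$, because both $E/p$ and $E_p/p$ are the spectrum of maps from $P$ to $P/p$. So $(E_p)^\wedge_p\simeq E^\wedge_p$, while $(E_p)^\wedge_\ell=0$ for $\ell\ne p$. Lemma \ref{lem:fracture}, applied to $E$ and to each $E_p$, identifies both ends of the first arrow with $\prod_p\Map(\Z,E_p^\wedge)$.
\end{proof}

Passing to homotopy categories gives the statement in Deligne's form.

\begin{corollary}
For every $n\le\infty$, the category $\rmD^{[-n,0]}(\ES)$ is equivalent to the category of Picard $n$-stacks over $\ES$ and equivalence classes of their morphisms.
\end{corollary}

\section{Strictness Constraints}\label{sec:constraints}

\subsection{Additive Constraints}
Let $A$ be a connective ring, $j\ge1$ and $a\in\pi_{j-1}A$. Write $A\mm a$ for the ring obtained by attaching a $j$-cell along $a$. It is the pushout of $\Sph\leftarrow\mathrm{Free}(S^{j-1})\to A$ in rings, where the left map sends the generator to zero. Attaching a $0$-cell means adjoining a free generator.

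To extend an $A$-module structure on $P$ to $A\mm a$ is to fill the sphere $a$ in the space of additive endofunctors of $P$. In other words, it is to give a $j$-morphism of $P$ with prescribed boundary, natural and additive in an object $X$. We call this an \emph{additive constraint of dimension $j$}. On an $n$-stack it is an equation if $j=n+1$, and it is vacuous if $j>n+1$. A \emph{system} of additive constraints is a ring built from $\Sph$ by a well-ordered sequence of cell attachments. Its modules are the symmetric $n$-stacks equipped with the constraints.

For a connective ring $A$ with a map to $\Z$, define a complex $QA$ by
\[\Z\otimes_{\Z\otimes A}\Z\simeq\Z\oplus\Sigma QA.\]
We recall a standard property of the bar construction: $QA$ is the complex of derived indecomposables of the augmented algebra $\Z\otimes A$ (see \cite{BasMan}). In particular, if $A$ is built from $\Sph$ by attaching cells, then $QA$ is a complex of free abelian groups with one generator of degree $j$ for each $j$-cell.

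The next lemma is a Hurewicz theorem. The argument is the one in \cite[\S1]{KN}.

\begin{lemma}\label{lem:hurewicz}
Let $A\to B$ be a map of connective rings with $\pi_0A=\pi_0B=\Z$. Then $B/A$ is $m$-connective if and only if $QB/QA$ is, and in that case $\pi_m(B/A)\cong H_m(QB/QA)$. The same holds after localization at a prime.
\end{lemma}
\begin{proof}
Suppose that $B/A$ is $m$-connective. The augmentation ideals $\bar A$ and $\bar B$ of $\Z\otimes A$ and $\Z\otimes B$ are $1$-connective, and $\bar B/\bar A\simeq\Z\otimes(B/A)$. The bar filtration of $\Sigma QA$ has graded pieces $(\Sigma\bar A)^{\otimes_\Z s}$ for $s\ge1$. The cofiber of $(\Sigma\bar A)^{\otimes_\Z s}\to(\Sigma\bar B)^{\otimes_\Z s}$ is $(m+2s-1)$-connective. So only $s=1$ contributes to $H_i(QB/QA)$ for $i\le m$. This gives the connectivity of $QB/QA$ and the isomorphism. For the converse, apply this to the lowest non-zero homotopy group of $B/A$. The proof is unchanged after localization.
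\end{proof}

\begin{lemma}\label{lem:Q}
Let $R$ be $\Z$ or $R_N$. Then $H_{2k-2}QR=\Z/k$ for $k\ge2$, and the other homology groups of $QR$ vanish.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:homology}, $\Sigma QR_N$ is the reduced chain complex of the space $BG$. This space is the $2$-connected cover of $\Omega S^3$. It is thus a circle bundle over $\Omega S^3$ whose Euler class is the generator $\gamma_1$ of the divided power algebra $H^*(\Omega S^3;\Z)$. Since $\gamma_1\gamma_{k-1}=k\gamma_k$, the Gysin sequence gives $H_{2k-1}(BG)=\Z/k$ and no other reduced homology.

By the proof of Theorem \ref{thm:B}, the cofiber of $R_N\to\Z$ is as connective as we like for suitable $N$. The case $R=\Z$, which is B\"okstedt's calculation, now follows from Lemma \ref{lem:hurewicz}.
\end{proof}

\subsection{One Constraint in Each Dimension}
\begin{proposition}\label{prop:cells}
Let $R$ be $\Z$ or $R_N$. There are rings $\Sph=A_0\to A_1\to\cdots$ over $R$, where $A_j=A_{j-1}\mm a_j$ and $a_j\in\pi_jA_{j-1}$, such that $R/A_j$ is $(j+2)$-connective. Moreover
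\[\pi_{j+2}(R/A_j)\cong\begin{cases}\Z/k&\text{if }j=2k-4,\\ \Z&\text{if $j$ is odd,}\end{cases}\]
and $a_{j+1}$ may be taken to be the boundary of any generator of this group.
\end{proposition}
\begin{proof}
The cofiber $R/A_0$ is $2$-connective by Lemmas \ref{lem:hurewicz} and \ref{lem:Q}. Suppose that $A_j$ has been constructed. The complex $QA_j$ has one generator in each of the degrees $2,\dots,j+1$. Its homology in degrees $\le j$ agrees with that of $QR$ and is therefore finite. Its top homology $H_{j+1}QA_j$ is free. By the Euler characteristic, the rank is $0$ for even $j$ and $1$ for odd $j$. Lemma \ref{lem:hurewicz} gives an exact sequence
\[0\to H_{j+2}QR\to\pi_{j+2}(R/A_j)\to H_{j+1}QA_j\to H_{j+1}QR\to0.\]
If $j=2k-4$, then $\pi_{j+2}(R/A_j)\cong H_{j+2}QR=\Z/k$. If $j$ is odd, then $\pi_{j+2}(R/A_j)$ is the kernel of a map from $\Z$ onto a finite group, so it is infinite cyclic.

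A generator of this group consists of a class $a_{j+1}\in\pi_{j+1}A_j$ and a null-homotopy of its image in $R$. It therefore defines a map $A_{j+1}=A_j\mm a_{j+1}\to R$. By Lemma \ref{lem:hurewicz}, $A_{j+1}/A_j$ is $(j+2)$-connective. The new cell maps to the chosen generator, so $\pi_{j+2}(A_{j+1}/A_j)\to\pi_{j+2}(R/A_j)$ is onto. Hence $R/A_{j+1}$ is $(j+3)$-connective.
\end{proof}

The map $A_n\to R$ is an isomorphism on $\pi_i$ for $i\le n$. This includes $n=\infty$ if we put $A_\infty=\operatorname{colim}A_j$. Taking $R=R_N$ and using Lemma \ref{lem:trunc}, we see that a Picard structure of base $N$ on an $n$-stack always amounts to $n$ constraints, whether or not $n$ lies in the range of Theorem \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Take $R=\Z$, and let $C_j$ be the constraint attached along $a_j$. By Lemma \ref{lem:trunc} and \eqref{eq:lurie}, we have $\rmT^{[-n,0]}(\ES)\simeq\LMod_{A_n}(\Sym_n(\ES))$. For $j\ge1$ we have $\pi_jA_{j-1}\cong\pi_{j+1}(\Z/A_{j-1})$. So $a_j$ is an arbitrary generator of $\pi_jA_{j-1}$, and this group is $\Z/k$ for $j=2k-3$ and $\Z$ for even $j$.

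It remains to identify the first two constraints. The class $a_1$ is $\eta$. It is represented by the transposition in $\Sigma_2$, which acts on a symmetric stack by $c_{X,X}$. So $C_1$ is an additive 2-morphism $S_X:\id\Rightarrow c_{X,X}$.

For $j=2k-2$, consider the exact sequence
\[\Z\cong\pi_jA_{j-1}\longrightarrow\pi_j(A_{j-1}/A_{j-2})=\Z\longrightarrow\pi_{j-1}A_{j-2}=\Z/k.\]
The middle group is generated by the cell $C_{j-1}$, which maps to the generator $a_{j-1}$. Hence the first arrow is an isomorphism onto $k\Z$. A generator $a_j$ is therefore obtained by gluing $k$ copies of $C_{j-1}$ to any null-homotopy of $ka_{j-1}$ in $A_{j-2}$. For $k=2$, the 2-morphism $S_{X,X}$ is such a null-homotopy. So $C_2$ identifies $S_X*S_X$ with $S_{X,X}$.
\end{proof}

Thus the constraints come in pairs, one pair for each $k\ge2$. The first member fills a sphere of order $k$. The second says that $k$ copies of this filling agree with a filling that existed before. Breen's axioms are the pair $k=2$. In general we specify the spheres as generators of cyclic groups, and we do not write them as pasting diagrams. When $k$ is prime, they can be named.

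\begin{corollary}
For a prime $p$, one can take $a_{2p-3}=\alpha_1$. In particular, complexes of length $4$ are equivalent to symmetric $3$-stacks $P$ equipped with an additive 2-morphism $S_X:\id\Rightarrow c_{X,X}$ and an additive 3-morphism $S_X*S_X\Rrightarrow S_{X,X}$, subject to the single condition that the $3$-primary operation $\alpha_1:\pi_0P\to\pi_3P$ vanishes.
\end{corollary}
\begin{proof}
By the proof of Proposition \ref{prop:cells}, the homology of $QA_{2p-4}$ consists of the groups $\Z/k$ with $k<p$. By Lemma \ref{lem:hurewicz}, $\Sph\to A_{2p-4}$ is then a $p$-local equivalence. So $\alpha_1$ generates $\pi_{2p-3}A_{2p-4}=\Z/p$. For a symmetric $3$-stack we have $\pi_3\End(P)=\Hom(\pi_0P,\pi_3P)$, which gives the stated form of $C_3$.
\end{proof}

\subsection{No Dimension Can Be Omitted}
To allow constraints that are not additive, we use algebraic theories. A \emph{theory} $\mathcal T$ is an $\infty$-category with finite products whose objects are the powers of a given object $X$. Its space of operations in $r$ variables is $\mathcal T(r)=\Map(X^r,X)$, and its models are the product-preserving functors to spaces. For a connective ring $A$, let $\Th_A$ be the theory of connective $A$-modules, so that $\Th_A(r)=(\Omega^\infty A)^r$.

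The functor $A\mapsto\Th_A$ is fully faithful. Indeed, a map $\Th_A\to\Th_E$ amounts to a colimit-preserving functor between the categories of connective modules that takes $A$ to $E$. Such a functor is automatically $\Sp^{\mathrm{cn}}$-linear \cite{GGN}, so it amounts to a ring map \cite[\S4.8.5]{HA}.

A \emph{general system of constraints} is a theory built from $\Th_\Sph$ by a well-ordered sequence of steps of two kinds. The first is an additive constraint of dimension $j$, that is, a pushout along $\Th_{\mathrm{Free}(S^{j-1})}\to\Th_\Sph$, or the adjunction of an additive operation if $j=0$. The second is a \emph{constraint of dimension $j$ in $r$ variables}, which freely fills a sphere $S^{j-1}\to\mathcal T(r)$ by a disk. We say that a system \emph{describes} $\rmT^{[-n,0]}$ if its $n$-truncated models are equivalent to complexes in degrees $[-n,0]$, compatibly with the underlying $n$-stacks. We only need this for the punctual site.

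\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
First let $A$ be a ring built from $\Sph$ by attaching cells, with $\tau_{\le n}A\simeq\Z$. The cofiber of $A\to\Z$ is $(n+2)$-connective. By Lemma \ref{lem:hurewicz}, $H_jQA\to H_jQ\Z$ is bijective for $j\le n$ and onto for $j=n+1$. Let $2\le j\le n+1$, and apply Lemma \ref{lem:Q}. If $j$ is even, then $H_jQA\ne0$. If $j$ is odd, then $H_{j-1}QA$ has non-zero torsion. In both cases the free complex $QA$ has a generator of degree $j$. So $A$ has a $j$-cell.

Now let $\mathcal T$ be a general system. We claim that the functor $E\mapsto\Map(\mathcal T,\Th_E)$ on connective rings is corepresented by a ring $A$ built from $\Sph$ by cells, whose dimensions all occur among the constraints of $\mathcal T$. We argue by induction on the steps. At the start the ring is $\Sph$, and at a limit stage it is the colimit of the previous rings. An additive constraint attaches one cell of the same dimension, by full faithfulness. A sphere in $\Th_E(r)=(\Omega^\infty E)^r$ is a list of $r$ spheres in $\Omega^\infty E$. Filling one of these is the same as giving a null-homotopy of its translate to the base point. So a constraint of dimension $j$ in $r$ variables attaches $r$ cells of dimension $j$. This proves the claim.

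Suppose that $\mathcal T$ describes $\rmT^{[-n,0]}$. The free $n$-truncated model on $r$ generators has underlying space $\tau_{\le n}\mathcal T(r)$. Comparing free models shows that truncating the mapping spaces of $\mathcal T$ at level $n$ gives $\Th_\Z$. Hence, for every connective $n$-truncated ring $E$,
\[\Map(A,E)\simeq\Map(\mathcal T,\Th_E)\simeq\Map(\Th_\Z,\Th_E)\simeq\Map(\Z,E).\]
Thus $\tau_{\le n}A\simeq\Z$. By the first paragraph, $A$ has a cell of each dimension $j$ with $2\le j\le n+1$. So $\mathcal T$ has a constraint of each of these dimensions.
\end{proof}

\end{document}
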